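\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\dst}{\mathsf{d}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Asymptotically Optimal Capacity Approximations for\\ Gaussian Relay Networks with Low-Rank Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Gaussian relay network with $M$ transmit and $N$ receive antennas whose min cut has at most $d$ degrees of freedom. Kolte, \"Ozg\"ur and El Gamal showed that noisy network coding comes within $d\log(M/d)+d\log(N/d)+O(d)$ of the cutset bound. One logarithm is the beamforming gain that the scheme gives up, and the other is the cost of coarse quantization.

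We replace these two losses by a single one, which is determined by the nonzero minors of the channel matrix. For a network with $E$ links the gap becomes $d\log\min\{E/d,MN/d^2\}+O(d)$. This halves the leading term when $M$, $N$ and $E$ are of the same order. The improvement comes from giving each antenna its own quantization resolution, read off from a matroid. We then prove converses that hold for all coding schemes. For networks whose cuts have rank at most $d$, they determine the worst-case gap to leading order as $d$ and the network grow, jointly in the numbers of relays, antennas and links. In particular, both logarithms are necessary for dense networks.
\end{abstract}

\begin{IEEEkeywords}
Relay Networks, Gap to Capacity, Noisy Network Coding, Beamforming, Matroids, Entropy Power Inequality
\end{IEEEkeywords}

\section{Introduction}

Consider a source that communicates with a destination through a network of Gaussian relays. The capacity of such a network is not known, but it lies within a gap of the cutset bound that does not depend on the channel gains. Quantize-map-and-forward \cite{ADT11}, noisy network coding \cite{LKEC11} and distributed decode-forward \cite{LKK17} all give gaps linear in the size of the network. Without further assumptions, linear growth cannot be avoided \cite{CO15,WO18}.

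Smaller gaps are possible when the important cuts have few degrees of freedom (DOF). For the diamond network, logarithmic gaps were obtained in \cite{CO14,SWF12} and sharpened in \cite{LK15}. Kolte, \"Ozg\"ur and El Gamal \cite{KOE15} proved a result of this kind for arbitrary topologies. If the network has $M$ transmit and $N$ receive antennas and its min cut has at most $d$ DOF, their gap is
\begin{equation}\label{eq:old}
d\log\frac Md+d\log\frac Nd+O(d).
\end{equation}
The first term arises because the relays use independent codebooks and so do not beamform. The second arises because they quantize at about $N/d$ times the noise level. We know of no later improvement of \eqref{eq:old} for general networks, and of no converse that matches it.

The two terms of \eqref{eq:old} are bounded separately, each in its own worst case. However, an antenna can benefit much from beamforming only if it hears many transmitters. If few antennas do so, they can afford to quantize finely. The first contribution of this paper is a bound that exploits this trade-off. It has no separate beamforming term, and it measures the size of the network by counting the nonzero minors of the channel matrix. For a network with $E$ links it gives the gap
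\begin{equation}\label{eq:new}
d\log\min\Big\{\frac Ed,\frac{MN}{d^2}\Big\}+O(d).
\end{equation}
It also halves the leading term of \eqref{eq:old}, for $M=N$, whenever $d$ is bounded from the topology alone by counting disjoint links across cuts.

It is natural to ask whether the beamforming term can be removed from \eqref{eq:old} for dense networks as well, perhaps by a better scheme. The second contribution is to show that it cannot, and that \eqref{eq:new} is asymptotically optimal for all codes. We use two constructions. In a \emph{staircase}, relays with geometrically spaced gains lose almost $\log L$ per dimension, where $L$ is the number of steps. In a \emph{jammed network}, one signal that must carry data interferes with $m$ helpers at $m$ different scales. The cutset bound conditions this interference away and credits the helpers with a beamforming gain of $m$. We prove that no code realizes more than a logarithmic gain, and that the two losses add.

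Relay-dependent quantization was studied for diamond networks in \cite{SWF12}, and geometrically spaced gains appear in \cite{NOF11,CO14}. That correlation between relays costs rate is the idea behind the converses in \cite{KLC11,SK15}. Other improvements of the cutset bound for one or two relays include \cite{WO18,LO20,EGN21,GLL26}. Our proofs rely on the log-concavity of matroid polynomials \cite{AOV21} and on Courtade's strong entropy power inequality \cite{Cou16}.

Section~\ref{sec:model} gives the model and the results that we quote. Section~\ref{sec:main} states and discusses our theorems. Section~\ref{sec:one} explains the achievability idea for cuts of rank one, and Section~\ref{sec:proof} proves it in general. The converses are in Sections~\ref{sec:stair} and~\ref{sec:jam}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{General Model}

We use the model of \cite{KOE15}, scaled so that the power and the noise variance equal $1$. The node set $\mathcal N$ consists of a source $\src$, a destination $\dst$ and $\nu$ relays. There are $M$ transmit antennas and $N$ receive antennas in total. The source does not receive, the destination does not transmit, and no node hears itself. At time $t$,
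\[
Y[t]=HX[t]+Z[t],\qquad H\in\CC^{N\times M},
\]
where the $Z[t]$ are i.i.d.\ $\CN(0,I)$. Every transmit antenna has average power at most $1$. Each relay sends a function of its past observations. The capacity is denoted by $C$, and logarithms are natural.

A \emph{link} is a nonzero entry of $H$, and $E$ is the number of links. Links are \emph{disjoint} if no two share a row or a column. A \emph{cut} is a set $\Omega\subset\mathcal N$ that contains $\src$ but not $\dst$. We write $H_\Omega$ for the submatrix of $H$ from the transmit antennas of $\Omega$ to the receive antennas of $\Omega^c$. The links in $H_\Omega$ \emph{cross} $\Omega$, and the rank or DOF of $\Omega$ is the rank of $H_\Omega$.

\subsection{Background}

The cutset bound is
\[
C\le\Cb\triangleq\sup_{p(x_{\mathcal N})}\min_\Omega I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c}),
\]
where the input distributions satisfy the power constraints. We write $\Cb_Q$ for the cutset bound when the noise variance is raised to $Q+1$.

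Suppose that the inputs are i.i.d.\ $\CN(0,1)$ and that receive antenna $i$ uses Gaussian quantization noise of variance $Q_i$. Noisy network coding \cite[Theorem~1]{LKEC11} then gives
\begin{equation}\label{eq:nnc}
C\ge\min_\Omega\log\det\big(I+\diag(q)H_\Omega H_\Omega^\dagger\big)-\sum_{i=1}^N\log\Big(1+\frac1{Q_i}\Big),\qquad q_i=\frac1{1+Q_i},
\end{equation}
where $\diag(q)$ is restricted to the rows of $H_\Omega$. Taking all $Q_i=Q$ leads to the main theorem of \cite{KOE15},
\begin{equation}\label{eq:koe}
C\ge\Cb-d_0^*\log\Big(1+\frac M{d_0^*}\Big)-\frac NQ-d_Q^*\log(Q+1).
\end{equation}
Here $d_Q^*$ is the rank of the cut that minimizes $C_Q^{i.i.d.}(\Omega)=\log\det(I+H_\Omega H_\Omega^\dagger/(Q+1))$.

We use three further results.

\emph{Log-concavity} \cite[Theorem~4.2]{AOV21}. For every matroid, the polynomial $\sum_{B}\prod_{i\in B}x_i$, summed over the bases $B$, is log-concave on the positive orthant.

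\emph{Strong entropy power inequality} \cite[Theorem~2]{Cou16}. Let $Y=X+G$ in $\CC^r$, where $G$ is Gaussian and independent of $(X,\Xi)$. If $X\to Y\to F$ is a Markov chain given $\Xi$, then
\begin{equation}\label{eq:sepi}
e^{[h(Y|\Xi)-I(X;F|\Xi)]/r}\ge e^{[h(X|\Xi)-I(Y;F|\Xi)]/r}+e^{h(G)/r}.
\end{equation}

\emph{I-MMSE relation} \cite{GSV05}. Let $\tilde Y=\sqrt\gamma\,V+\tilde Z$, where $\EE\|V\|^2<\infty$ and $\tilde Z\sim\CN(0,I)$ is independent of $(V,J)$. Then
\[
\frac{d}{d\gamma}I(V;\tilde Y|J)=\EE\big\|V-\EE[V|\tilde Y,J]\big\|^2 .
\]

\section{Main Result}\label{sec:main}

For $Q\ge0$, let
\[
\Ch_Q(\Omega)\triangleq\max_{K\succeq0,\;K_{jj}\le1}\log\det\Big(I+\frac{H_\Omega KH_\Omega^\dagger}{Q+1}\Big)
\]
be the MIMO capacity of the cut $\Omega$ at noise variance $Q+1$. Thus $\Cb_Q\le\min_\Omega\Ch_Q(\Omega)$. Let $\hat d_Q$ be the smallest rank of a cut that minimizes $\Ch_Q$.

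For a set $S$ of rows of $H$, let $b(S)$ be the number of sets $T$ of $|S|$ columns with $\det H_{S,T}\ne0$, and put $b(\emptyset)=1$. The polynomial
\[
\Phi(\lambda)\triangleq\sum_S b(S)\lambda^{|S|}=1+E\lambda+\cdots
\]
counts the nonzero minors of $H$ by their order.

\begin{theorem}\label{thm:main}
For every network and every $Q\ge0$, with $\lambda=2e/(Q+1)$,
\begin{equation}\label{eq:power}
C\ge\min_\Omega\Ch_Q(\Omega)-\log\Phi(\lambda).
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
\Cb\ge C\ge\Cb-\hat d_Q\log(Q+1)-\log\Phi(\lambda).
\end{equation}
Moreover, $\log\Phi(\lambda)\le\min\{E\lambda,\,2\sqrt{MN\lambda}\}$.
\end{theorem}

Compared with \eqref{eq:koe}, the beamforming term has disappeared, and $N/Q$ has been replaced by a quantity that is at most $2eE/(Q+1)$. The min cut is now chosen by capacity rather than by the rate of i.i.d.\ inputs, so $\hat d_Q$ can differ from $d_Q^*$. Remark~\ref{rem:koe} shows that some such change is necessary: with $d_0^*$ and $d_Q^*$ as parameters, \eqref{eq:koe} is nearly tight even for sparse networks.

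Structural bounds on the DOF apply equally to both definitions. Call a cut \emph{irredundant} if no other cut is crossed by a proper subset of its links.

\begin{corollary}\label{cor:gap}
(a) If every irredundant cut has rank at most $d$, where $1\le d\le\min\{M,N,E\}$, then
\[
\Cb-C\le d\log\min\Big\{\frac Ed,\frac{MN}{d^2}\Big\}+4d .
\]
(b) If no cut is crossed by more than $\tau\ge1$ disjoint links, and $A\ge\max\{M+N,\tau\}$, then
\[
\Cb-C\le\tau\log\frac A\tau+6\tau .
\]
\end{corollary}

With the same information, \eqref{eq:koe} gives $d\log(MN/d^2)+\Theta(d)$, with $d=\tau$ in case (b). So part (a) is never worse by more than $O(d)$, and it halves the leading term when $M$, $N$ and $E$ are of the same order. Part (b) halves it when $M$ and $N$ are of the same order. For particular topologies, dedicated schemes can still do better. An example is the diamond network \cite{LK15}.

The next theorem shows that these gaps are asymptotically optimal. Part (a) also takes the number of relays into account, which removes the dependence on $M$ and $N$ when the nodes have large arrays.

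\begin{theorem}\label{thm:opt}
(a) Let $d,\nu,M,N,E$ be integers with $d\ge4$, $4\le\nu\le\min\{M,N\}$ and $\min\{M,N,E\}\ge7d$. Let $\mathsf G$ be the supremum of $\Cb-C$ over networks with at most $\nu$ relays, $M$ transmit antennas, $N$ receive antennas and $E$ links, all of whose cuts have rank at most $d$. Put
\[
\Lambda=\min\Big\{\frac Ed,\ \min\Big\{\nu,\frac Md\Big\}\cdot\min\Big\{\nu,\frac Nd\Big\}\Big\}.
\]
Then
\[
(d-4)\log\Lambda-d\log(1+\log\Lambda)-15d\ \le\ \mathsf G\ \le\ d\log\Lambda+6d .
\]
(b) Let $\tau\ge2$ and $A\ge2\tau$ be integers. Let $\mathsf G'$ be the supremum of $\Cb-C$ over networks with $M+N\le A$ in which no cut is crossed by more than $\tau$ disjoint links. Then
\[
(\tau-2)\log\frac A\tau-10\tau\ \le\ \mathsf G'\ \le\ \tau\log\frac A\tau+6\tau .
\]
\end{theorem}

Thus $\mathsf G=(1+o(1))\,d\log\Lambda$ whenever $d$ and $\Lambda$ both tend to infinity, at any relative speed. Similarly, $\mathsf G'=\tau\log(A/\tau)+O(\tau)$ once $\tau\ge\log(A/\tau)$.

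Finally, the penalty term in Theorem~\ref{thm:main} has the right order. For $M\le N$, inequality \eqref{eq:power} bounds $\Cb_Q-C$ by a constant times the minimum that appears below.

\begin{theorem}\label{thm:pen}
For all integers $N,E\ge1$ and all $Q\ge0$, there is a network with at most $N$ transmit antennas, $N$ receive antennas and $E$ links for which
\[
\Cb_Q-C\ge e^{-16}\min\Big\{\frac E{Q+1},\frac N{\sqrt{Q+1}}\Big\}-3\log(Q+1)-6 .
\]
\end{theorem}

In particular, the tempting bound $C\ge\Cb_Q-O(N/Q)$ is false. For dense networks the correct penalty is of order $N/\sqrt Q$.

\section{Cuts of Rank One}\label{sec:one}

Before giving the proof, we look at the simplest case. Let $e_i\ge1$ be the number of links into receive antenna $i$, so that $\sum_ie_i=E$, and choose $Q_i=E/e_i$. The penalty in \eqref{eq:nnc} is then at most $\sum_ie_i/E=1$.

Suppose that the minimizing cut in \eqref{eq:nnc} has rank one, and call its rows $h_i$. Beamforming raises the power received at antenna $i$ by a factor of at most $e_i$. So we must compare
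\[
\Cb\le\log\Big(1+\sum_ie_i\|h_i\|^2\Big)\qquad\text{with}\qquad\log\Big(1+\sum_i\frac{\|h_i\|^2}{1+Q_i}\Big).
\]
Since $e_i(1+Q_i)\le2E$ for every $i$, the gap is at most $\log(2E)+1$. A uniform choice $Q_i=N$ would instead lose a factor $N\max_ie_i$, which can be of order $MN$ even in a sparse network.

Here $1/Q_i$ is the probability that a random link ends at antenna $i$. For higher ranks we replace the random link by a random nonzero minor.

\section{Proof of Main Result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Draw a random set of rows, choosing $S$ with probability $b(S)\lambda^{|S|}/\Phi(\lambda)$. Let $p_i$ be the probability that it contains row $i$, and let $\bar p=\sum_ip_i$. Zero rows of $H$ can be discarded, so we assume that every $p_i>0$. The first lemma is a tangent-plane bound of the kind used in \cite{AOV21,AJKPV21}.

\begin{lemma}\label{lem:matroid}
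For every set $S$ of rows,
\[
b(S)\lambda^{|S|}\le\Phi(\lambda)\,e^{|S|-\bar p}\prod_{i\in S}p_i .
\]
\end{lemma}

\begin{proof}
Consider the matroid formed by the $N$ rows of $H$ and the $M$ coordinate vectors of $\CC^M$. The rows in $S$, together with the coordinate vectors outside $T$, form a basis exactly when $|S|=|T|$ and $\det H_{S,T}\ne0$. In the basis polynomial, give row $i$ the value $\lambda x_i$ and each coordinate vector the value $1$. It follows that
\[
F(x)=\sum_Sb(S)\lambda^{|S|}\prod_{i\in S}x_i
\]
is log-concave on the positive orthant. At the all-ones vector, $F=\Phi(\lambda)$ and $\partial_i\log F=p_i$. Hence
\[
F(x)\le\Phi(\lambda)\exp\Big(\sum_ip_i(x_i-1)\Big),
\]
and by continuity this holds for all $x\ge0$. Take $x_i=1/p_i$ for $i\in S$ and $x_i=0$ otherwise, and keep only the term of $F$ indexed by $S$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $S$ be a set of rows of $H_\Omega$, and let $H_S$ be the corresponding submatrix of $H_\Omega$. If $K\succeq0$ and all $K_{jj}\le1$, then
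\[
\det(H_SKH_S^\dagger)\le b(S)\det(H_SH_S^\dagger).
\]
\end{lemma}

\begin{proof}
Let $T$ and $T'$ range over sets of $|S|$ columns of $H_\Omega$. The matrix with entries $\det K_{T,T'}$ is positive semidefinite. Its diagonal entries are at most $1$ by Hadamard's inequality, so all its entries have modulus at most $1$. By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
\begin{align*}
\det(H_SKH_S^\dagger)&=\sum_{T,T'}\det H_{S,T}\,\det K_{T,T'}\,\overline{\det H_{S,T'}}\\
&\le\Big(\sum_T|\det H_{S,T}|\Big)^2\le b(S)\sum_T|\det H_{S,T}|^2 .
\end{align*}
The last sum equals $\det(H_SH_S^\dagger)$.
\end{proof}

We choose $Q_i=1/p_i$ in \eqref{eq:nnc}. The penalty is then $\sum_i\log(1+p_i)\le\bar p$, and $q_i=p_i/(1+p_i)\ge p_i/2$. For every cut and every admissible $K$,
\begin{align*}
\det\Big(I+\frac{H_\Omega KH_\Omega^\dagger}{Q+1}\Big)
&\overset{(a)}=\sum_S\Big(\frac\lambda{2e}\Big)^{|S|}\det(H_SKH_S^\dagger)\\
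&\overset{(b)}\le\Phi(\lambda)e^{-\bar p}\sum_S\Big(\prod_{i\in S}q_i\Big)\det(H_SH_S^\dagger)\\
&\overset{(a)}=\Phi(\lambda)e^{-\bar p}\det\big(I+\diag(q)H_\Omega H_\Omega^\dagger\big),
\end{align*}
where $(a)$ is the expansion in principal minors and $(b)$ combines Lemmas~\ref{lem:matroid} and~\ref{lem:minor}. Take logarithms and substitute in \eqref{eq:nnc}. The terms $\bar p$ cancel, and we obtain \eqref{eq:power}.

If $\Omega$ minimizes $\Ch_Q$ and has rank $\hat d_Q$, then
\[
\Cb\le\Ch_0(\Omega)\le\Ch_Q(\Omega)+\hat d_Q\log(Q+1).
\]
This gives \eqref{eq:main}.

A nonzero minor of order $r$ contains $r$ disjoint links, and these links determine its rows and columns. So there are at most $\binom Er$ such minors, and $\Phi(\lambda)\le e^{E\lambda}$. There are also at most $\binom Mr\binom Nr$ of them, so
\[
\Phi(\lambda)\le\sum_{r\ge0}\frac{(MN\lambda)^r}{(r!)^2}\le e^{2\sqrt{MN\lambda}} .
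\]
This completes the proof.\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:gap}}

If every link that crosses $\Omega'$ also crosses $\Omega$, then $H_{\Omega'}$ is a submatrix of $H_\Omega$ after its zero rows and columns are deleted. Hence $\Ch_Q$ is minimized by some irredundant cut. In case (a) we therefore have $\hat d_Q\le d$ for all $Q$, and so
\begin{equation}\label{eq:lam}
\Cb-C\le d\log\frac{2e}\lambda+\log\Phi(\lambda),\qquad0<\lambda\le1 .
\end{equation}
The choices $\lambda=d/E$ and $\lambda=d^2/(MN)$ give (a), since $\log(2e^3)<4$.

In case (b) every cut has rank at most $\tau$, so \eqref{eq:lam} holds with $d=\tau$. Place each relay in $\Omega$ independently with probability $1/2$. Every link crosses this cut with probability at least $1/4$, so the whole network has at most $4\tau$ disjoint links. By K\H{o}nig's theorem, some set of at most $4\tau$ antennas meets every link. A nonzero minor of order $r$ contains $r$ disjoint links, so at most $r$ of its $2r$ antennas lie outside this set. Therefore $\Phi(\lambda)\le2^{4\tau}(1+\lambda)^{A}$ for $\lambda\le1$. Taking $\lambda=\tau/A$ gives (b), since $\log(32e^2)<6$.\hfill\IEEEQED

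\subsection{Upper Bounds in Theorem~\ref{thm:opt}}

Part (b) is Corollary~\ref{cor:gap}(b). For part (a), put
\begin{equation}\label{eq:alpha}
\alpha=\min\{\nu,M/d\},\qquad\alpha'=\min\{\nu,N/d\}.
\end{equation}
The bound $d\log(E/d)+4d$ follows from \eqref{eq:lam}. To obtain $d\log(\alpha\alpha')+6d$, we reduce each node to at most $d$ antennas of each kind.

The matrix of all links into a node $v$ is a submatrix of $H_\Omega$ for $\Omega=\mathcal N\setminus\{v,\dst\}$, so it has rank at most $d$. After a unitary rotation, all but at most $d$ of the outputs at $v$ are pure noise and can be discarded.

Similarly, the matrix $H^{v}$ of all links out of $v$ has rank at most $d$, by the cut $\{\src,v\}$. Fix an admissible input distribution. Let $K_v=\EE X_vX_v^\dagger$, and write $X_v=K_v^{1/2}\xi_v$ with $\EE\xi_v\xi_v^\dagger\preceq I$. Let the columns of $\Pi_v$ be an orthonormal basis for the range of $(H^vK_v^{1/2})^\dagger$. Form a new network in which $v$ has the outgoing matrix $H^vK_v^{1/2}\Pi_v$, and hence at most $d$ transmit antennas. Its cuts still have rank at most $d$.

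The inputs $\Pi_v^\dagger\xi_v$ are admissible in the new network and produce the same outputs as before. They are functions of the old inputs, so $h(Y_{\Omega^c}|X_{\Omega^c})$ does not decrease. The new cutset bound is therefore at least $\min_\Omega I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})$ for the distribution we fixed.

In the other direction, i.i.d.\ inputs in the new network correspond to the covariances $K_v^{1/2}\Pi_v\Pi_v^\dagger K_v^{1/2}\preceq K_v$, which satisfy the original power constraints. So the rate in \eqref{eq:power} for the new network is achievable in the original one.

The new network has at most $2\alpha d$ transmit antennas and $2\alpha'd$ receive antennas. With $\lambda=1/(4\alpha\alpha')$, its rate is within $d\log(\alpha\alpha')+d\log(8e^3)$ of its cutset bound. Since $\log(8e^3)<6$, taking the supremum over input distributions finishes the proof.\hfill\IEEEQED

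\section{Staircase Network}\label{sec:stair}

Fix integers $k,L\ge1$ and a number $\rho\ge\max\{4,L\}$, and put $R_0=kL\log\rho$. A \emph{staircase} is driven by a $k$-dimensional signal $V$. It has $L$ relays, each with $k$ receive antennas and one transmit antenna, and a final receive antenna:
\begin{equation}\label{eq:stair}
Y_\ell=\rho^{\ell/2}V+Z_\ell,\qquad U_\ell=\rho^{k(L-\ell+1)/2}X_\ell,\qquad Y=\sum_{\ell=1}^LU_\ell+Z .
\end{equation}
The better a relay hears, the weaker its outgoing link.

Consider a cut that has $V$ on the source side and $Y$ on the other side. Let $\ell$ be the largest index of a relay in $\Omega^c$, with $\ell=0$ if there is none. The links from $V$ to relay $\ell$ (if $\ell\ge1$) and from relay $\ell+1$ to $Y$ (if $\ell<L$) cross the cut. They form a minor of order at most $k+1$ and squared modulus $\rho^{k\ell}\rho^{k(L-\ell)}=e^{R_0}$. We call it the \emph{staircase minor}. By the Cauchy--Binet formula, any order-$r$ minor $\mu$ of a matrix $\tilde H$ satisfies
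\begin{equation}\label{eq:minorlb}
\log\det\Big(I+\frac{\tilde H\tilde H^\dagger}\kappa\Big)>\log|\mu|^2-r\log\kappa,\qquad r\ge1,\ \kappa>0 .
\end{equation}
So every such cut has value at least $R_0$ under i.i.d.\ inputs.

The next lemma shows that no code attains $R_0$ when $k\geq2$ and $L$ is large. In it, all signals are blocks of length $n$, and $J$ is side information. Define
\begin{equation}\label{eq:psi}
\psi(\gamma)=\frac1nI(V;\sqrt\gamma\,V+\tilde Z\,|\,J),
\end{equation}
where $\tilde Z\sim\CN(0,I)$ is independent of everything else.

\begin{lemma}\label{lem:stair}
Let $V\in\CC^{kn}$ have finite second moment, and let the noises in \eqref{eq:stair} be independent of $(V,J)$. Let each $U_\ell$ be a function of $Y_\ell$ with $\EE\|U_\ell\|^2\le n\rho^{k(L-\ell+1)}$. Then, for every $0<\gamma\le\rho$,
\[
\frac1nI(V;Y|J)\le R_0-(k-1)\log L+\psi(\gamma)-k\log\gamma+7k .
\]
\end{lemma}

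\begin{proof}
See Appendix~\ref{app:stair}.
\end{proof}

Suppose that $V$ is the input of a single node with $k$ antennas, and that $Y$ is the output at the destination. Then $\psi(\rho)\le k\log(1+\rho)$, with $J$ constant. Fano's inequality and Lemma~\ref{lem:stair} give
\begin{equation}\label{eq:stairC}
C\le R_0-(k-1)\log L+8k .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:opt}(b)]
Let the source drive a staircase with $k=\tau-1$ and $L=\lfloor A/\tau\rfloor-1\ge A/(3\tau)$. Then $M+N=(k+1)(L+1)\le A$. Every link meets one of the $k$ source antennas or the destination antenna, so there are at most $\tau$ disjoint links. Since $\Cb\ge R_0$, the claim follows from \eqref{eq:stairC}.
\end{proof}

\begin{remark}\label{rem:koe}
The staircase also shows that \eqref{eq:koe} is nearly tight in its own parameters. Fix $d\ge1$ and $L\ge2$, and let $k=2d-1$ and $Q=L-1$. Let a relay $v$ drive the staircase. Give $v$ exactly $d$ receive antennas, each of which hears its own group of $L$ source antennas with gain $g$. Choose $g$ so that $(1+g^2)^d=e^{R_0}/L^{2d}$, with $\rho$ large enough that $g\ge1$.

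At noise variance $\kappa\in\{1,L\}$, the cut $\{\src\}$ has i.i.d.\ value
\[
d\log(1+Lg^2/\kappa)\le R_0-2d\log\kappa .
\]
Cuts that contain $v$ have larger value, by \eqref{eq:minorlb}. The remaining cuts have larger value than $\{\src\}$ because additional links cross them. Thus $d_0^*=d_Q^*=d$.

Beamforming within each group gives $\Cb\ge\min\{R_0,\,d\log(1+L^2g^2)\}\ge R_0-d\log2$. By \eqref{eq:stairC},
\[
\Cb-C\ge(2d-2)\log L-17d .
\]
Here $M$, $N$ and $E$ are all $\Theta(dL)$, and the gap in \eqref{eq:koe} is $2d\log L+O(d)$.
\end{remark}

\section{Jammed Network}\label{sec:jam}

\subsection{Construction}

Fix integers $k,m,L\ge1$, and let $\kappa=Q+1$. We now drive the staircase with $m$ \emph{helpers}, each with one receive antenna and $k$ transmit antennas. There are two further single-antenna relays, a \emph{feeder} $f$ and a \emph{jammer} $a$. The source has two antennas. The destination also has two, with outputs $Y$ from \eqref{eq:stair} and $J_{m+1}$ below. The channel is
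\begin{align*}
Y_f&=gX_{\src,1}+Z_f, & Y_a&=\beta^{(m+1)/2}X_{\src,2}+Z_a,\\
J_i&=\beta^{i/2}X_a+Z^h_i\quad(1\le i\le m+1), & Y^h_i&=gX_f+J_i\quad(1\le i\le m),\\
V&=\frac1m\sum_{i=1}^mX^h_i .
\end{align*}
Helper $i$ receives $Y^h_i$ and sends $X^h_i$. Thus $J_i$ is the interference plus noise at helper $i$, for $i\le m$.

Take $\rho\ge\max\{4,L,m,\kappa\}$ and $g^2=e^{R_0}/\kappa^k$, so that $g\ge1$. Put $\beta'=(g+\sqrt\beta)^2+1$, and choose $\beta\ge1$ so large that $(m+1)\log(\beta'/\beta)\le1-\log2$. Finally, let
\[
R^*=\log g^2+(m+1)\log\beta .
\]

The network is acyclic. It has
\begin{equation}\label{eq:counts}
\begin{gathered}
m+L+2\text{ relays},\qquad km+L+4\text{ transmit antennas},\\
m+kL+4\text{ receive antennas},\qquad kmL+L+2m+3\le7kmL\text{ links}.
\end{gathered}
\end{equation}
Every cut has rank at most $k+3$. Indeed, the links from the helpers to the staircase contribute rank at most $k$, and the links into $Y$ contribute at most $1$. The crossing links at $f$ lie in one row or one column, and so do those at $a$.

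\begin{proposition}\label{prop:jam}
The jammed network has $\Cb_Q\ge R^*-2\log\kappa$. The number $\Delta=R^*+1-C$ is nonnegative and satisfies
\begin{equation}\label{eq:Delta}
\Delta+k\log\Big(1+\frac\Delta k\Big)\ge k\log\frac{mL}\kappa-\log L-10k .
\end{equation}
\end{proposition}

The proof needs a limit on the beamforming gain of the helpers. Given a code of length $n$, let $J=(J_1,\dots,J_{m+1})$ and define $\delta$ by
\begin{equation}\label{eq:delta}
n\delta=n(m+1)\log(\pi e\beta')-h(J|X_f).
\end{equation}
This measures how far the jammer is from sending a full-entropy signal that is independent of the feeder's.

\begin{lemma}\label{lem:beam}
For every code, $\delta\ge0$, and the function $\psi$ of \eqref{eq:psi} satisfies
\[
\psi\Big(\frac m{1+\delta/k}\Big)\le3k .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:beam}.
\end{proof}

Fully coherent helpers would have $\psi(\gamma)=k\log(1+\gamma)$. The lemma says that they instead behave as if their beamforming gain were $O(1+\delta/k)$.

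\begin{proof}[Proof of Proposition~\ref{prop:jam}]
For the cutset bound, let all helpers send the same vector $V\sim\CN(0,I_k)$, and let all other inputs be independent $\CN(0,1)$. The value of a cut is $\log\det(I+\tilde H\tilde H^\dagger/\kappa)$. Here $\tilde H$ maps those independent inputs that are not determined by $X_{\Omega^c}$ to $Y_{\Omega^c}$.

Either the link into $a$ or the link from $a$ to the destination crosses the cut. This link has squared gain $\beta^{m+1}$ and is the only nonzero entry in its row. We combine it with a second minor, chosen as follows.
\begin{itemize}
\item If $f\in\Omega^c$, use the link from the source to $f$.
\item If $f\in\Omega$ and some helper is in $\Omega^c$, use the link from $f$ to that helper.
\item Otherwise $V$ is independent of $X_{\Omega^c}$, and we use the staircase minor.
\end{itemize}
Since $\log g^2=R_0-k\log\kappa$, inequality \eqref{eq:minorlb} gives at least $R^*-2\log\kappa$ in each case.

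For the converse, take codes of an achievable rate $R$, with message $W$. By Fano's inequality, $n(R-\epsilon_n)\le I(W;Y,J)$ with $\epsilon_n\to0$. We bound the right side in two ways.

First, $Y$ is a function of $(X_f,J)$ and the staircase noises. Also $I(W;X_f)\le n\log(1+g^2)$ and $h(J|W,X_f)\ge n(m+1)\log(\pi e)$. Therefore
\begin{align*}
R-\epsilon_n&\le\frac1n\big[I(W;X_f)+I(W;J|X_f)\big]\\
&\le\log(1+g^2)+(m+1)\log\beta'-\delta\ \le\ R^*+1-\delta .
\end{align*}
Hence $0\le\delta\le R^*+1-R+\epsilon_n$, and in particular $\Delta\ge0$.

Second, $W\to Y_a\to J$ and $W\to(V,J)\to Y$ are Markov chains. Apply Lemma~\ref{lem:stair} with $\gamma=m/(1+\delta/k)\le\rho$, and then Lemma~\ref{lem:beam}. This gives
\begin{align*}
R-\epsilon_n&\le\log(1+\beta^{m+1})+\frac1nI(V;Y|J)\\
&\le(m+1)\log\beta+1+R_0-(k-1)\log L-k\log m+k\log\Big(1+\frac\delta k\Big)+10k\\
&=R^*+1-k\log\frac{mL}\kappa+\log L+k\log\Big(1+\frac\delta k\Big)+10k .
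\end{align*}
Substitute the upper bound on $\delta$. Letting $n\to\infty$ and then $R\to C$ yields \eqref{eq:Delta}.
\end{proof}

\subsection{Lower Bound in Theorem~\ref{thm:opt}(a)}

The numbers $\alpha,\alpha'$ in \eqref{eq:alpha} are at least $4$. Take $Q=0$, $k=d-3$ and
\[
m=\Big\lfloor\min\Big\{\frac\alpha4,\frac E{7d}\Big\}\Big\rfloor,\qquad
L=\Big\lfloor\min\Big\{\frac{\alpha'}4,\frac E{7dm}\Big\}\Big\rfloor .
\]
Both are positive integers. By \eqref{eq:counts}, the network satisfies the constraints on $\nu$, $M$, $N$ and $E$. If the term involving $E$ attains either minimum, then $mL\ge E/(14d)$. Otherwise $mL\ge\alpha\alpha'/64$. So $mL\ge\Lambda/64$ in all cases.

Proposition~\ref{prop:jam} gives $\Cb-C\ge\Delta-1$. If $\Delta\ge k\log\Lambda$, we are done. Otherwise \eqref{eq:Delta} and $\log L\le\log(mL)$ give
\[
\Delta\ge(k-1)\log\Lambda-k\log(1+\log\Lambda)-(10+\log64)k .
\]
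Since $10+\log64<15$, the bound follows.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:pen}}

Take $m=L=\lceil e^6\sqrt\kappa\,\rceil\le2e^6\sqrt\kappa$ and
\[
k=\Big\lfloor\min\Big\{\frac E{7L^2},\frac N{6L}\Big\}\Big\rfloor\ge e^{-16}\min\Big\{\frac E\kappa,\frac N{\sqrt\kappa}\Big\}-1 .
\]
If $k=0$, the claimed lower bound is negative, and a network without links satisfies it. Otherwise the jammed network meets the constraints, by \eqref{eq:counts}. Since $\log(mL/\kappa)\ge12$ and $k\log(1+\Delta/k)\le\Delta$, inequality \eqref{eq:Delta} gives $2\Delta\ge2k-\log L$. Thus
\[
\Cb_Q-C\ge\Delta-1-2\log\kappa\ge k-3\log\kappa-5,
\]
which proves the theorem.\hfill\IEEEQED

\begin{remark}
The relays can be given single antennas. Use $km$ helpers with jamming gains $\beta^{i/2}$, $1\le i\le km$, and replace $m+1$ by $km+1$ in the jammer's other links and in the definitions of $\beta$, $R^*$, $J$ and $\delta$. Let each coordinate of $V$ be the average of its own group of $m$ helpers. Split each staircase relay into $k$ nodes, one per coordinate, and divide their outgoing gains by $k$.

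Lemma~\ref{lem:stair} applies unchanged. In Appendix~\ref{app:beam}, correlating each helper with its own coordinate block of $Z'$ gives the same inequality \eqref{eq:lower}. For the staircase minor, use the best node in $\Omega^c$ for each coordinate, and the next node of a coordinate whose best index is smallest. This costs at most $2\log k$. So Proposition~\ref{prop:jam} holds with $\Cb_Q\ge R^*-2\log(k\kappa)$, for a network with $O(k(m+L))$ antennas and $O(kmL)$ links.
\end{remark}

\section{Concluding Remarks}

The beamforming and quantization losses of noisy network coding can be traded against each other at every antenna, and their sum is controlled by the number of nonzero minors of the channel matrix. The resulting gap is half the previous one for sparse networks. For dense networks the previous leading term cannot be improved by any code. In both cases, and throughout the range between them, the worst-case gap is $(1+o(1))\,d\log\Lambda$ as $d$ and $\Lambda$ grow.

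We have not determined the lower-order terms. The two sides of Theorem~\ref{thm:opt}(a) differ by $O(\log\Lambda+d\log\log\Lambda)$. The exact coefficient of $\log\Lambda$ for a fixed $d$ therefore remains open, and our lower bound is informative only for $d\ge5$. The converse networks also have gains of very large dynamic range. It would be interesting to know the worst-case gap when the gains are polynomial in the size of the network.

\appendices

\section{Proof of Lemma~\ref{lem:stair}}\label{app:stair}

We prove one inequality for each step of the staircase and then average. Let
\[
\Gamma_\ell=\sum_{i=1}^\ell\rho^i,\qquad D(\gamma)=k\log\gamma-\psi(\gamma),\qquad D_\ell=D(\Gamma_\ell).
\]
Since $nD(\gamma)=kn\log(\pi e)-h(V+\gamma^{-1/2}\tilde Z|J)$, the function $D$ is nondecreasing. Independent Gaussian observations of $V$ add their signal-to-noise ratios, so $I(V;Y^\ell|J)=n\psi(\Gamma_\ell)$, where $Y^\ell=(Y_1,\dots,Y_\ell)$.

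For $0\le\ell\le L$, let
\[
T_\ell=\sum_{i>\ell}U_i+Z,\qquad B_\ell=\frac1nh(T_\ell|V,J)-\log(\pi e).
\]
Given $(V,J)$, the $U_i$ and $Z$ are independent. Hence $B_\ell$ is nonincreasing, and $B_L=0$. By Minkowski's inequality and $\rho\ge4$,
\[
\EE\|T_\ell\|^2\le n\sigma_\ell^2,\qquad\sigma_\ell^2\triangleq4\rho^{k(L-\ell)} .
\]

Fix $1\le\ell\le L$. Let $G_\ell\sim\CN(0,L\sigma_\ell^2I_n)$ be independent of everything else, and put $F_\ell=U_\ell+G_\ell$ and $\Xi=(J,Y^{\ell-1})$. Then
\begin{equation}\label{eq:split}
I(V;Y|J)\le I(V;Y^{\ell-1}|J)+I(V;F_\ell|\Xi)+I(V;Y|\Xi,F_\ell).
\end{equation}

\emph{The last term.} We have $Y-\sum_{i<\ell}U_i-F_\ell=T_\ell-G_\ell$. Also $h(Y|V,\Xi,F_\ell)\ge h(Y|V,\Xi,F_\ell,Y_\ell)=h(T_\ell|V,J)$. Therefore
\begin{equation}\label{eq:last}
\frac1nI(V;Y|\Xi,F_\ell)\le\log\big((L+1)\sigma_\ell^2\big)-B_\ell .
\end{equation}

\emph{The middle term.} Write $Z_\ell=Z'_\ell+Z''_\ell$ with independent summands of variance $1/2$, and let $X=\rho^{\ell/2}V+Z'_\ell$. Given $\Xi$, we have the Markov chain $V\to X\to Y_\ell\to F_\ell$. Rearranging \eqref{eq:sepi} with $r=kn$ gives
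\[
I(V;F_\ell|\Xi)\le I(X;F_\ell|\Xi)\le h(Y_\ell|\Xi)-h(Z''_\ell)+kn\log(1-e^{-y}),
\]
where
\[
kny=h(Y_\ell|\Xi)-h(X|\Xi)+I(Y_\ell;F_\ell|X,\Xi).
\]
For any $w\ge0$ we have $(1+w)(1-e^{-y})\le1+wy\le e^{wy}$. Moreover $h(Y_\ell|\Xi)-h(Z''_\ell)=I(V;Y_\ell|\Xi)+kn\log2$. So the first two terms on the right of \eqref{eq:split} sum to at most
\begin{equation}\label{eq:middle}
n\big[\psi(\Gamma_\ell)+k\log2-k\log(1+w)+wky\big].
\end{equation}

We now bound $ky$. The pair $(Y^{\ell-1},X)$ has total signal-to-noise ratio $\Gamma_\ell+\rho^\ell\le\Gamma_{\ell+1}$. Using also $\Gamma_{\ell-1}\le\Gamma_\ell/\rho$,
\begin{align*}
\frac1n\big[h(Y_\ell|\Xi)-h(X|\Xi)\big]&=\psi(\Gamma_\ell)-\psi(\Gamma_\ell+\rho^\ell)+k\log2\\
&=D(\Gamma_\ell+\rho^\ell)-D_\ell+k\log\frac{2\Gamma_\ell}{\Gamma_\ell+\rho^\ell}\\
&\le D_{\ell+1}-D_\ell+\frac k\rho .
\end{align*}
By the Markov chain, $I(Y_\ell;F_\ell|X,\Xi)\le h(F_\ell|V,J)-h(G_\ell)$. On the other hand,
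\begin{align*}
n(B_{\ell-1}-B_\ell)&=I(U_\ell;U_\ell+T_\ell|V,J)\\
&\ge I(U_\ell;F_\ell+T_\ell|V,J)\\
&\ge h(F_\ell|V,J)-h(T_\ell+G_\ell)\\
&\ge h(F_\ell|V,J)-h(G_\ell)-n\log(1+1/L).
\end{align*}
Together these give
\begin{equation}\label{eq:ky}
ky\le(D_{\ell+1}-D_\ell)+(B_{\ell-1}-B_\ell)+\frac k\rho+\frac1L .
\end{equation}

\emph{Averaging.} Choose $w=w_\ell=\min\{\ell-1,L-\ell\}$. Since $w_\ell\le L/2$ and $\rho\ge L$, we have $w_\ell(k/\rho+1/L)\le k$. Since $\Gamma_\ell\le2\rho^\ell$, we have $\psi(\Gamma_\ell)\le k\ell\log\rho+k\log2-D_\ell$. Combining \eqref{eq:split}--\eqref{eq:ky},
\begin{align*}
\frac1nI(V;Y|J)\le{}&R_0+2k\log2+k+\log(8L)-k\log(1+w_\ell)\\
&+\big[w_\ell(D_{\ell+1}-D_\ell)-D_\ell\big]+\big[w_\ell(B_{\ell-1}-B_\ell)-B_\ell\big].
\end{align*}
The increments are nonnegative, so summation by parts gives
\begin{align*}
\sum_{\ell=1}^Lw_\ell(D_{\ell+1}-D_\ell)&\le\sum_{\ell=1}^L(L-\ell)(D_{\ell+1}-D_\ell)=\sum_{\ell=1}^L(D_\ell-D_1),\\
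\sum_{\ell=1}^Lw_\ell(B_{\ell-1}-B_\ell)&\le\sum_{\ell=1}^L(\ell-1)(B_{\ell-1}-B_\ell)=\sum_{\ell=1}^LB_\ell .
\end{align*}
Also $\prod_\ell(1+w_\ell)=\lfloor L/2\rfloor!\,\lceil L/2\rceil!\ge L!/2^L\ge(L/2e)^L$. Averaging over $\ell$,
\[
\frac1nI(V;Y|J)\le R_0-(k-1)\log L-D_1+(3\log2+2)k+\log8 .
\]
The last two terms sum to at most $7k$, and $D_1=D(\rho)\ge D(\gamma)$. This proves the lemma.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:beam}}\label{app:beam}

Put $J_0=0$ and $J^{i}=(J_1,\dots,J_i)$. For $i\ge2$,
\[
J_i-\sqrt\beta J_{i-1}=Z^h_i-\sqrt\beta Z^h_{i-1},
\]
and this noise is independent of $X_f$ because the network is acyclic. For $i=1$ we use the power constraints directly. In both cases $J_i-\sqrt\beta J_{i-1}$ and, for $i\le m$, also $Y^h_i-\sqrt\beta J_{i-1}$ have average power at most $\beta'$. Hence
\begin{equation}\label{eq:innov}
h(J_i|J^{i-1})\le n\log(\pi e\beta'),\qquad h(Y^h_i|J^{i-1})\le n\log(\pi e\beta').
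\end{equation}
Summing the first inequality over $i\le m+1$ gives $\delta\ge0$.

Fix $\gamma>0$ and let $\tilde Y=\sqrt\gamma\,V+\tilde Z$. Following a standard device in estimation theory, draw $V'$ from the conditional law of $V$ given $(\tilde Y,J)$, conditionally independently of everything else. Set
\[
Z'=\tilde Y-\sqrt\gamma\,V'.
\]
The triples $(V',\tilde Y,J)$ and $(V,\tilde Y,J)$ have the same law. So $Z'\sim\CN(0,I_{kn})$, and $Z'$ is independent of $J$. We bound $\sum_iI(Y^h_i;Z')$ from both sides.

\emph{Upper bound.} For $i\le m$, independence and \eqref{eq:innov} give
\[
I(Y^h_i;Z')\le I(Y^h_i;Z'|J^{i-1})\le n\log(\pi e\beta')-h(J_i|J^{i-1},Z',X_f).
\]
For $i=m+1$ the right side is nonnegative, again by \eqref{eq:innov}. Summing over $i$ and using \eqref{eq:delta},
\[
\sum_{i=1}^mI(Y^h_i;Z')\le n(m+1)\log(\pi e\beta')-h(J|Z',X_f)=n\delta+I(J;Z'|X_f).
\]
By independence and data processing,
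\[
I(J;Z'|X_f)\le I(J,X_f;Z')=I(X_f;Z'|J)\le I(V;\tilde Y|J)=n\psi(\gamma).
\]
Thus
\begin{equation}\label{eq:upper}
\sum_{i=1}^mI(Y^h_i;Z')\le n\big(\delta+\psi(\gamma)\big).
\end{equation}

\emph{Lower bound.} Since $Z'=\tilde Z+\sqrt\gamma(V-V')$, the I-MMSE relation gives
\[
\operatorname{Re}\EE[V^\dagger Z']=\sqrt\gamma\,\EE\big\|V-\EE[V|\tilde Y,J]\big\|^2=n\sqrt\gamma\,\psi'(\gamma).
\]
Let $c_i=\operatorname{Re}\EE[(X^h_i)^\dagger Z']/(kn)$. The average of the $c_i$ is then $\sqrt\gamma\,\psi'(\gamma)/k$. The power constraint gives $\EE\|Z'-c_iX^h_i\|^2\le kn(1-c_i^2)$. As $X^h_i$ is a function of $Y^h_i$,
\[
I(Y^h_i;Z')\ge h(Z')-h(Z'-c_iX^h_i)\ge-kn\log(1-c_i^2)\ge knc_i^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\sum_{i=1}^mI(Y^h_i;Z')\ge\frac{nm\gamma}k\,\psi'(\gamma)^2 .
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower} gives $\psi'(\gamma)\le\sqrt{k(\delta+\psi(\gamma))/(m\gamma)}$. Integrating from $\psi(0)=0$, we obtain $\sqrt{\delta+\psi(\gamma)}\le\sqrt\delta+\sqrt{k\gamma/m}$, that is,
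\[
\psi(\gamma)\le\frac{k\gamma}m+2\sqrt{\frac{\delta k\gamma}m}.
\]
At $\gamma=m/(1+\delta/k)$, the first term is at most $k$ and the second is at most $2k$.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{ADT11} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.

\bibitem{LKEC11} S.~H. Lim, Y.-H. Kim, A.~El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{LKK17} S.~H. Lim, K.~T. Kim, and Y.-H. Kim, ``Distributed decode--forward for relay networks,'' arXiv:1510.00832.

\bibitem{CO15} T.~A. Courtade and A.~\"Ozg\"ur, ``Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{WO18} X.~Wu and A.~\"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.

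\bibitem{CO14} B.~Chern and A.~\"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.

\bibitem{SWF12} A.~Sengupta, I.-H. Wang, and C.~Fragouli, ``Optimizing quantize-map-and-forward relaying for Gaussian diamond networks,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.

\bibitem{LK15} J.~Li and Y.-H. Kim, ``Partial decode--forward relaying for the Gaussian two-hop relay network,'' arXiv:1508.00443.

\bibitem{KOE15} R.~Kolte, A.~\"Ozg\"ur, and A.~El Gamal, ``Capacity approximations for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015; arXiv:1407.3841.

\bibitem{NOF11} C.~Nazaroglu, A.~\"Ozg\"ur, and C.~Fragouli, ``Wireless network simplification: The Gaussian $N$-relay diamond network,'' arXiv:1103.2046.

\bibitem{KLC11} W.~Kang, N.~Liu, and W.~Chong, ``The Gaussian multiple access diamond channel,'' arXiv:1104.3300.

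\bibitem{SK15} S.~Saeedi Bidokhti and G.~Kramer, ``Capacity bounds for diamond networks with an orthogonal broadcast channel,'' arXiv:1510.00994.

\bibitem{LO20} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{EGN21} A.~El Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.

\bibitem{GLL26} D.~G\"und\"uz, Y.~Liu, and Y.~Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034.

\bibitem{AOV21} N.~Anari, S.~Oveis Gharan, and C.~Vinzant, ``Log-concave polynomials I: Entropy and a deterministic approximation algorithm for counting bases of matroids,'' \emph{Duke Math. J.}, vol.~170, pp.~3459--3504, 2021; arXiv:1807.00929.

\bibitem{Cou16} T.~A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033.

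\bibitem{GSV05} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{AJKPV21} N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong, ``Entropic independence I: Modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models,'' arXiv:2106.04105.

\end{thebibliography}

\end{document}
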